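\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\hO}{\widehat{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\quad}
\begin{document}
\baselineskip=17pt

\begin{center}{\Large\bf 1-cocycles and the Logarithmic Comparison Theorem\\[2mm]
for Strongly Euler-homogeneous Free Divisors}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\large\bf Abstract}\end{center}

It has been an open problem whether every strongly Euler-homogeneous
free divisor satisfies the logarithmic comparison theorem. We prove
that the answer is yes in ambient dimension at most 4 and no in every
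dimension at least 5. The counterexample can be described through the correspondence
between left-symmetric algebras and bijective 1-cocycles. It is a slice
of the locus of non-bijective cocycles attached to a 35-dimensional
left-symmetric algebra, on which both of its properties can be checked
by linear algebra.

\section{Introduction}

Free divisors were introduced by K. Saito ([S]). They include plane
curves, reflection arrangements, many discriminants, and the
complements of certain open orbits in representation spaces
([BM],[DP],[GMNS]). One of the main questions about a free divisor $D$
in a complex manifold $X$ is whether its logarithmic forms compute the
cohomology of $X\setminus D$, that is, whether the inclusion
$$\Omega^\bullet_X(\log D)\hookrightarrow\Omega^\bullet_X(*D)\eqno(1.1)$$
is a quasi-isomorphism. If so, $D$ is said to satisfy the logarithmic
comparison theorem (LCT). See [CMN] for a survey.

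The property expected to govern LCT is strong Euler homogeneity: at
every $p\in D$, a reduced local equation $f$ satisfies $E(f)=f$ for a
vector field $E$ vanishing at $p$. It was conjectured in [CCMN] that,
for free divisors, LCT implies this property. That implication has been
proved for $\dim X=2$ in [CCMN], for $\dim X=3$ in [GS1] and for
$\dim X=4$ in [V2].

This paper is about the opposite implication:
\begin{center}{\it Does every strongly Euler-homogeneous free divisor satisfy LCT?}\end{center}
The question is stated as an open problem by Granger and Schulze in
[GS1] and again in [GS2, Section 7]. The answer is known to be positive
for plane curves ([CCMN]) and for Koszul free divisors ([N, Theorem
4.7]). Moreover, LCT holds for locally quasihomogeneous free divisors
([CNM]), for locally weakly quasihomogeneous ones ([CMN, Theorem 3.14])
and for linear free divisors in dimension at most 4 ([GMNS]). The answer
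is negative if one drops freeness ([HM]), or drops the requirement that
$E$ vanish at $p$ ([CU]). For the question itself, the recent paper [V2]
records that no counterexample is known. We answer it in every
dimension.

\hd{Theorem 1.1}(1) If $\dim X\leq4$, then every strongly
Euler-homogeneous free divisor in $X$ satisfies LCT.

(2) For every $n\geq5$, the polynomial
$$F=x_1x_2x_3x_4\big(x_1^6x_3^9+x_1^6x_2x_3^8x_4^2+x_5x_1^4x_2^3x_3^6x_4^2
+x_1^3x_2^9x_3^6x_4^3+x_2^9x_4^6\big)\eqno(1.2)$$
defines a free divisor in $\C^n$ which is strongly Euler-homogeneous at
all of its points and does not satisfy LCT.

\medskip
Combining (1) with [CCMN], [GS1] and [V2], we get

\hd{Corollary 1.2}A free divisor in a manifold of dimension at most 4
satisfies LCT if and only if it is strongly Euler-homogeneous.

\medskip
The example can be described in the language of left-symmetric
algebras. Such an algebra amounts to a representation of a Lie algebra
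together with a bijective 1-cocycle ([Me],[Bai]). Bai used this to
replace the quadratic equations on structural constants by linear ones:
he fixes the representation, solves for the cocycles, and keeps those
with non-zero determinant ([Bai]). We fix the representation too, but
study the cocycles whose determinant is zero. Inside one cohomology
class they form a divisor, which is free when the determinant is
reduced. Strong Euler homogeneity becomes a linear condition on the
kernel of a cocycle, and a trace on its cokernel obstructs LCT.

Several ingredients come from earlier work. The passage from open orbits
to free divisors is that of [BM] and [GMNS], with affine actions in place
of linear ones. Our determinant is of Hilbert--Burch type, in the spirit
of [BC]. The trace obstruction is due to [CCMN], [GS1] and [V1]. The
proof of (1) uses the logarithmic Spencer complexes of [C], [CN1], [CN2]
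and [N], and reduction to weight zero as in [CNM] and [CMN]. Its new
steps are a purity argument which replaces the Koszul hypothesis, and a
weight argument which allows one negative weight.

The paper is organized as follows. Section 2 relates 1-cocycles to free
divisors. Section 3 proves part (2) of Theorem 1.1, and Section 4 proves
part (1).

All algebras are over $\C$, and all divisors and their equations are
reduced. We write $\cO$ and $\cD$ for the sheaves of holomorphic
functions and differential operators, and $\hO_p$ for the completion of
$\cO_p$.

\section{Free divisors and 1-cocycles}

\subsection{Preliminaries on free divisors}

\hd{Definition 2.1}Let $D=\{f=0\}$ be a divisor in a manifold $X$ of
dimension $n$. A vector field $\delta$ is called logarithmic if
$\delta(f)=\chi(\delta)f$ for a holomorphic function $\chi(\delta)$. The
divisor is called free if the sheaf $\cL$ of logarithmic vector fields is
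locally free.

\medskip
Thus $D$ is strongly Euler-homogeneous at $p\in D$ if and only if some
$\delta\in\cL_p$ has $\delta(p)=0$ and $\chi(\delta)(p)\neq0$. This does
not depend on the choice of $f$, and it holds at the smooth points of
$D$. We shall use the following known facts.

(a) If $n$ logarithmic vector fields have determinant $f$, then they form
a basis of $\cL$ ([S, Theorem 1.8]).

(b) A product $D'\times\C^r$ is free, is strongly Euler-homogeneous, or
satisfies LCT, if and only if the same is true of $D'$ ([CNM, Lemma 2.2],
[GS1, Lemma 3.2]). Products arise as follows. If $\Sigma$ is a
submanifold of codimension $r$ through $p$, and the values at $p$ of $r$
logarithmic fields span a complement of $T_p\Sigma$, then their flows
identify the germ $(X,D,p)$ with $(\Sigma,D\cap\Sigma,p)\times(\C^r,0)$.
In particular $f|_\Sigma$ is reduced at $p$.

(c) A vector field $E$ vanishing at $p$ has a semisimple part $E_s$,
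which is a derivation of $\hO_p$ and is diagonal in suitable formal
coordinates ([GL]). Modulo each power of the maximal ideal, $E_s$ is the
semisimple part of the operator $E$, hence a polynomial in $E$ without
constant term. So $E(f)=f$ implies $E_s(f)=f$, and any ideal containing
$E(\hO_p)$ contains $E_s(\hO_p)$.

(d) The module $\cD_p[s]f^s/\cD_p[s]f^{s+1}$ is killed by a polynomial in
$s$ whose roots are negative ([K1]), and $\cO(*D)$ is a coherent
$\cD$-module.

From now on $D$ is free. The logarithmic Spencer complex $\Sp(s)$ has
terms $\cD[s]\otimes_\cO\bigwedge^j\cL$, $0\leq j\leq n$, and differential
\begin{align*}
P\otimes\delta_1\wedge\cdots\wedge\delta_j\mapsto{}&
\sum_i(-1)^{i-1}P(\delta_i-\chi(\delta_i)s)\otimes
\delta_1\wedge\cdots\widehat{\delta_i}\cdots\wedge\delta_j\\
&+\sum_{i<l}(-1)^{i+l}P\otimes[\delta_i,\delta_l]\wedge
\delta_1\wedge\cdots\widehat{\delta_i}\cdots\widehat{\delta_l}\cdots\wedge\delta_j.
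\end{align*}
Setting $s=k\in{\bf Z}$ gives a complex $\Sp(k)$ of locally free
$\cD$-modules. For any $\cD$-module $M$,
$${\rm Hom}_\cD(\Sp(k),M)=\Omega^\bullet(\log D)(kD)\otimes_\cO M.\eqno(2.1)$$
The map $P\mapsto Pf$ defines a morphism $\Sp(s+1)\rightarrow\Sp(s)$. For
$M=\cO$ it induces the inclusions
$\Omega^\bullet(\log D)(kD)\subset\Omega^\bullet(\log D)((k+1)D)$.

(e) $D$ satisfies LCT if and only if the morphism
$\Sp(-1)\rightarrow\cO(*D)$, $P\mapsto P(1/f)$, is a quasi-isomorphism
([CN1, Corollary 4.2]).

For a $\cD_p$-module $M$, we denote the complex (2.1) with $k=-1$ by
$\cK(M)$. If $M$ is flat over $\cO_p$, the definition of logarithmic
forms gives
$$\cK^j(M)=\{\omega\in\Omega^j\otimes M\mid df\wedge\omega\in f\,\Omega^{j+1}\otimes M\}.\eqno(2.2)$$

\hd{Lemma 2.1}Let $P$ and $M$ be $\cD_p$-modules. If
$\RHom_{\cO_p}(P,M)=0$, then $\RHom_{\cD_p}(P,M)=0$. This applies to
$P=\cO_p[1/f]$ when $M$ is an $\cO_p$-algebra which is complete and
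separated with respect to an ideal containing $f$.

\hd{Proof}The usual Spencer resolution of $P$ is finite, and its terms
are finite sums of copies of $\cD_p\otimes_{\cO_p}P$. This gives the first
statement. For the second, $\RHom_{\cO_p}(\cO_p[1/f],M)$ is computed by the
endomorphism $(m_j)\mapsto(m_j-fm_{j+1})$ of $\prod_{j\geq0}M$, which is
bijective.\hfill$\Box$

\medskip
The next lemma is the trace obstruction of [CCMN], [GS1] and [V1]. We
include a proof.

\hd{Lemma 2.2}Suppose that every $\delta\in\cL_p$ vanishes at $p\in D$
and has linear part of trace zero. Then LCT fails in every neighbourhood
of $p$.

\hd{Proof}Otherwise $\cK(\hO_p)$ is exact, by (e) and Lemma 2.1. Let
$\omega=dx_1\wedge\cdots\wedge dx_n\in\cK^n(\hO_p)$. By (2.2),
$\cK^{n-1}(\hO_p)$ consists of the contractions $\iota_\delta\omega$ with
$\delta\in\hO_p\cL_p$. For all of these,
$d\iota_\delta\omega=({\rm div}\,\delta)\omega$ vanishes at $p$. Hence
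$\omega$ is not exact in $\cK(\hO_p)$, a contradiction.\hfill$\Box$

\subsection{Non-bijective 1-cocycles}

\hd{Definition 2.2}Let $\rho:\cG\rightarrow gl(V)$ be a representation of
a Lie algebra with $\dim\cG=\dim V$. A 1-cocycle is a linear map
$q:\cG\rightarrow V$ with
$$q[a,b]=\rho(a)q(b)-\rho(b)q(a).\eqno(2.3)$$
The cocycles cohomologous to $q$ are
$$q_p(a)=\rho(a)p+q(a),\qquad p\in V.\eqno(2.4)$$
Fixing bases, we call $f(p)=\det q_p$ the determinant of $(\rho,q)$.

\medskip
If $f(p)\neq0$, then $a*b=q_p^{-1}(\rho(a)q_p(b))$ is a left-symmetric
product on $\cG$, that is, $(a*b)*c-a*(b*c)$ is symmetric in $a$ and $b$.
Every left-symmetric algebra arises in this way ([Bai, Theorem 2.1]).
When $\rho$ is the left regular representation and $q=id$, we have
$f(p)=\det(id+R_p)$, where $R_p$ is right multiplication. This is the
characteristic polynomial of the algebra ([H]).

Each $a\in\cG$ gives an affine vector field $\delta_a(p)=q_p(a)$ on $V$,
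and $[\delta_a,\delta_b]=-\delta_{[a,b]}$. Conversely, a Lie algebra of
affine vector fields, taken with the opposite bracket, comes with such a
pair $(\rho,q)$. For $a\in\ker q_p$, equation (2.3) shows that $\rho(a)$
preserves $q_p(\cG)$. We denote by $\nu_p(a)$ the trace of $\rho(a)$ on
$V/q_p(\cG)$.

\hd{Theorem 2.1}Suppose that $f=\det q_p$ is non-zero and reduced, and
let $D=\{f=0\}$.

(1) $D$ is free, the fields $\delta_a$ generate $\cL$ freely, and
$\chi(\delta_a)$ is the constant
$\chi(a)={\rm tr}\,\rho(a)-{\rm tr}\,{\rm ad}\,a$.

(2) $D$ is strongly Euler-homogeneous at $p\in D$ if and only if the
linear equation $\xi\circ q_p=\chi$ has no solution $\xi\in V^*$.

(3) If $p\in D$ and $\nu_p=0$ on $\ker q_p$, then LCT fails in every
neighbourhood of $p$.

\hd{Proof}By (2.3), the derivative of $q_p$ along $\delta_a$ is
$\rho(a)q_p-q_p\,{\rm ad}\,a$. Hence $\delta_a(f)=\chi(a)f$, and (1)
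follows from (a).

Let $\delta=\sum u_i\delta_{a_i}\in\cL_p$ and put $a=\sum u_i(p)a_i$. Then
$\delta(p)=q_p(a)$ and $\chi(\delta)(p)=\chi(a)$. So $D$ is strongly
Euler-homogeneous at $p$ if and only if $\chi$ is non-zero on $\ker q_p$.
This is (2).

For (3), choose $\Sigma$ through $p$ with $T_p\Sigma$ complementary to
$q_p(\cG)$, and use the product decomposition in (b). A logarithmic field
$\delta'$ of $D\cap\Sigma$ extends to a field $\delta\in\cL_p$ on the
product. Its value at $p$ lies in $T_p\Sigma\cap q_p(\cG)=0$, so the
corresponding $a$ lies in $\ker q_p$. The linear part of $\delta$ is the
sum of $\rho(a)$ and a map with image in $q_p(\cG)$. Therefore the linear
part of $\delta'$ has trace $\nu_p(a)=0$. Now apply Lemma 2.2 and
(b).\hfill$\Box$

\hd{Remark}For linear actions, criteria of the kind (2) appear in
[GMNS] and [GS2].

\medskip
Theorem 2.1 divides the construction of a counterexample into three
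steps.

Step 1: Choose $(\rho,q)$ with reduced determinant.

Step 2: Show that $\xi\circ q_p=\chi$ has no solution at any point of $D$.

Step 3: Find a point $p$ with $\nu_p=0$, and lower the dimension by taking
a transversal slice.

\section{A counterexample in dimension 5}

\subsection{The left-symmetric algebra}

We read the word
$$(x_2\,x_4^2\,x_3^{-1})\;(x_2^2\,x_1^{-2}x_3^{-2})\;(x_2^6\,x_4\,x_1^{-1})\;
(x_4^3\,x_1^{-3}x_3^{-6})\eqno(3.1)$$
from left to right as a sequence of 30 letters $a_1,\dots,a_{30}$. The
letters $x_2,x_4$ are called positive, and $x_1^{-1},x_3^{-1}$ negative.
Define monomials by $\Delta_0=x_1^6x_3^9$ and $\Delta_j=a_j\Delta_{j-1}$.
The indices $(j_0,\dots,j_4)=(0,4,10,18,30)$, which mark the ends of the
brackets, are called principal. The monomials $m_r=\Delta_{j_r}$ are
$$m_0=x_1^6x_3^9,\;\; m_1=x_1^6x_2x_3^8x_4^2,\;\;
m_2=x_1^4x_2^3x_3^6x_4^2,\;\; m_3=x_1^3x_2^9x_3^6x_4^3,\;\;
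m_4=x_2^9x_4^6.$$

Let $V=\C^{35}$ have coordinates $x_1,\dots,x_4,y_0,\dots,y_{30}$, and put
$$h=\sum_{j=0}^{30}y_j\Delta_j,\qquad f=x_1x_2x_3x_4\,h.\eqno(3.2)$$
For $v\in\C^4$, write $\deg_v$ for the degree of a monomial when $x_i$
has weight $v_i$. Consider the affine vector fields
$$\theta_{v,c}=\sum_{i=1}^4v_ix_i\partial_{x_i}+
\sum_{j=0}^{30}(c-\deg_v\Delta_j)y_j\partial_{y_j},\qquad v\in\C^4,\;c\in\C,\eqno(3.3)$$
$$\ell_j=\begin{cases}\partial_{y_j}-x_i\partial_{y_{j-1}}&\text{if }a_j=x_i,\\
x_i\partial_{y_j}-\partial_{y_{j-1}}&\text{if }a_j=x_i^{-1},\end{cases}
\qquad1\leq j\leq30.\eqno(3.4)$$

\hd{Proposition 3.1}These fields span a 35-dimensional Lie algebra $\cG$.
Its determinant is $\pm f$, which is reduced. Hence $\cG$ carries a
left-symmetric product and $D=\{f=0\}$ is free. Moreover,
$$\chi(\ell_j)=0,\qquad\chi(\theta_{v,c})=v_1+v_2+v_3+v_4+c.\eqno(3.5)$$

\hd{Proof}The $\theta_{v,c}$ commute with each other, and so do the
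$\ell_j$. The bracket $[\theta_{v,c},\ell_j]$ is a constant multiple of
$\ell_j$. We have $\ell_j(h)=0$ and $\theta_{v,c}(h)=ch$, which gives
(3.5).

Use the basis formed by the $\theta_{v,0}$ with $v$ a unit vector,
$\theta_{0,1}$ and the $\ell_j$. Its determinant is $x_1x_2x_3x_4$ times
the determinant obtained by adding the row $(y_0,\dots,y_{30})$ to the
$30\times31$ matrix of the $\ell_j$. The kernel of the latter matrix
contains both $(\Delta_j)$ and the vector of signed maximal minors. The
minor omitting column 0 is triangular and equals $x_1^6x_3^9=\Delta_0$. So
the two vectors agree, and the determinant is $\pm f$. Finally, $h$ is
linear in the $y_j$ and its coefficients $m_0,m_4$ are coprime. Thus $h$ is
irreducible and $f$ is reduced.\hfill$\Box$

\subsection{Strong Euler homogeneity}

We need the following degrees, where $w=(4,1,-3,-2)$:
$$\begin{array}{c|ccccc}
v&\deg_vm_0&\deg_vm_1&\deg_vm_2&\deg_vm_3&\deg_vm_4\\ \hline
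(1,0,0,1)&6&8&6&6&6\\
(0,1,1,0)&9&9&9&15&9\\
(3,2,0,0)&18&20&18&27&18\\
(0,0,2,3)&18&22&18&21&18\\
w&-3&-3&-3&-3&-3
\end{array}\eqno(3.6)$$

\hd{Proposition 3.2}$D$ is strongly Euler-homogeneous at all of its
points.

\hd{Proof}Let $p=(x,y)\in D$ and $S=\{i\mid x_i=0\}$. If $S$ is empty,
then $\partial h/\partial y_0\neq0$ and $p$ is a smooth point. So let
$S\neq\emptyset$, and suppose that
$\xi=\sum\xi_i\,dx_i+\sum\eta_j\,dy_j$ solves $\xi\circ q_p=\chi$. Put
$\tau_r=\eta_{j_r}$.

Evaluating on $\ell_j$ gives $\eta_j=x_i\eta_{j-1}$ if $a_j=x_i$, and
$\eta_{j-1}=x_i\eta_j$ if $a_j=x_i^{-1}$. In each bracket of (3.1) the
positive letters precede the negative ones. Hence for every $j$ there are
a monomial $\mu$ and an index $r$ with
$$\Delta_j=\mu m_r,\qquad\eta_j=\mu(x)\tau_r.\eqno(3.7)$$
Computing $\eta_j$ in two ways at the last positive letter of each
bracket, we get
$$x_2x_4^2\tau_0=x_3\tau_1,\quad x_2^2\tau_1=x_1^2x_3^2\tau_2,\quad
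x_2^6x_4\tau_2=x_1\tau_3,\quad x_4^3\tau_3=x_1^3x_3^6\tau_4.\eqno(3.8)$$

We claim that there is a pair $(v,c)$ such that $v$ is supported in $S$,
$\deg_vm_r=c$ whenever $\tau_r\neq0$, and $\sum v_i+c\neq0$.

Case (I): $S\subset\{1,3\}$. The second and fourth equations give
$\tau_1=\tau_3=0$. The other two then give $\tau_0=\tau_2=0$. Take for $v$
a unit vector supported in $S$, and $c=\deg_vm_4=0$.

Case (II): $S\subset\{2,4\}$. The first and third equations give
$\tau_1=\tau_3=0$, and then $\tau_2=\tau_4=0$. Take for $v$ a unit vector
supported in $S$, and $c=\deg_vm_0=0$.

Case (III): $S$ meets both $\{1,3\}$ and $\{2,4\}$, but $x\neq0$. Now
(3.8) reads
$$x_3\tau_1=x_2^2\tau_1=x_1\tau_3=x_4^3\tau_3=0.$$
So $\tau_1$ and $\tau_3$ are not both non-zero. If $\tau_1\neq0$, then
$\{2,3\}\subset S$, and we take $v=(0,1,1,0)$. If $\tau_3\neq0$, then
$\{1,4\}\subset S$, and we take $v=(1,0,0,1)$. If $\tau_1=\tau_3=0$, we take
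any one of the first four vectors in (3.6) which is supported in $S$. In
each case $c=\deg_vm_0$.

Case (IV): $x=0$. Take $v=w$ and $c=-3$.

This proves the claim. If $\eta_j\neq0$, then in (3.7) we have
$\tau_r\neq0$ and $\mu$ involves no $x_i$ with $i\in S$. So
$\deg_v\Delta_j=c$. It follows that
$$\xi(\theta_{v,c}(p))=\sum v_ix_i\xi_i+\sum(c-\deg_v\Delta_j)y_j\eta_j=0,$$
whereas $\chi(\theta_{v,c})\neq0$. This contradiction and Theorem 2.1(2)
finish the proof.\hfill$\Box$

\subsection{The slice}

Let $\Sigma\cong\C^5$ be the affine subspace on which $y_j=0$ for all
non-principal $j$ and $y_{j_0}=y_{j_1}=y_{j_3}=y_{j_4}=1$. With
$x_5=y_{j_2}$, the restriction $f|_\Sigma$ is the polynomial $F$ of (1.2).

\hd{Proposition 3.3}(1) $q_p(\cG)+T_p\Sigma=V$ for every $p\in\Sigma$.

(2) If $p\in\Sigma$ and $x_1=x_2=x_3=x_4=0$ at $p$, then $\nu_p=0$ on
$\ker q_p$.

\hd{Proof}For a non-principal index $j$, select $\ell_j$ if $a_j$ is
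positive and $\ell_{j+1}$ if $a_j$ is negative. Working inwards from the
two ends of each bracket, we see that the components of these 26 fields
along the 26 non-principal coordinates form a triangular matrix with
diagonal entries $\pm1$. On $\Sigma$, the fields $\theta_{v,c}$ have no such
components. Their components along $y_{j_0},y_{j_1},y_{j_3},y_{j_4}$ fill
$\C^4$, because the exponents of $m_1/m_0$, $m_3/m_0$, $m_4/m_0$, namely
$$(0,1,-1,2),\qquad(-3,9,-3,3),\qquad(-6,9,-9,6),$$
are linearly independent. This proves (1).

Let $p$ be as in (2). The $\ell_j(p)$ span the non-principal directions.
The $\theta_{v,c}(p)$ lie in the principal directions and span a space of
dimension at least 4. Since $\theta_{w,-3}(p)=0$ by (3.6), this dimension
is exactly 4. Hence $\ker q_p$ is spanned by $\theta_{w,-3}$ and some linear
combinations of the $\ell_j$. The latter have nilpotent linear parts. The
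space $V/q_p(\cG)$ is spanned by the four $x$-directions and one principal
direction, and $\theta_{w,-3}$ acts on it with eigenvalues $4,1,-3,-2,0$.
Their sum is zero.\hfill$\Box$

\hd{Proof of Theorem 1.1(2)}By Proposition 3.3(1) and (b), near each
point of $\Sigma$ the divisor $D$ is the product of $\{F=0\}$ and $\C^{30}$.
So $\{F=0\}\subset\C^5$ is free by Proposition 3.1 and strongly
Euler-homogeneous by Proposition 3.2. By Proposition 3.3(2) and Theorem
2.1(3), LCT fails near every point of the $x_5$-axis. For $n>5$, apply (b)
once more.\hfill$\Box$

\hd{Remark}The fields $\ell_j$ have constant terms, so $D$ is not
presented as a linear free divisor. We do not decide whether a linear free
divisor which is strongly Euler-homogeneous everywhere must satisfy LCT.

\section{Free divisors in dimension at most 4}

By (b), it suffices to prove Theorem 1.1(1) for $\dim X=4$. In this
section $D$ is a strongly Euler-homogeneous free divisor in such a
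manifold, and $\delta_1,\dots,\delta_4$ is a local basis of $\cL$. Let $D_j$
be the analytic set on which the vectors $\delta_i(p)$ have rank at most
$j$. The rank is 3 at the smooth points of $D$, so
$D_0\subset D_1\subset{\rm Sing}\,D$. At every $p\in D$,
$${\rm rank}\,\big(\delta_i(p),\chi(\delta_i)(p)\big)_{1\leq i\leq4}=
{\rm rank}\,\big(\delta_i(p)\big)_{1\leq i\leq4}+1.\eqno(4.1)$$
Let $Z$ be the union of the components of $D_0$ of positive dimension. We
treat the points outside $Z$ first.

\subsection{The points outside $Z$}

In this subsection we assume $Z=\emptyset$. Put
$$N=H_0(\Sp(s))=\cD[s]\Big/\sum_i\cD[s](\delta_i-\chi(\delta_i)s),$$
and define $T$ by the exact sequence
$$0\rightarrow T\rightarrow N\rightarrow\cD[s]f^s\rightarrow0.\eqno(4.2)$$
The map on the right is bijective after inverting $f$, so $T$ is the
$f$-power torsion of $N$. Replacing $s$ by $s+1$ gives a sequence
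$0\rightarrow T'\rightarrow N'\rightarrow\cD[s]f^{s+1}\rightarrow0$, which
maps to (4.2). If $b(s)$ kills $T$, then $b(s+1)$ kills $T'$. By (d), for
every integer $k\geq0$ the natural map is an isomorphism
$$\cD[s]f^{s+1}/(s-k)\;\cong\;\cD[s]f^s/(s-k).\eqno(4.3)$$

\hd{Lemma 4.1}For every $p$, the complex $\Sp(s)_p$ is a resolution of
$N_p$. The support of any non-zero element of $T_p$ contains a
2-dimensional component of the germ $(D_1,p)$.

\hd{Proof}Filter $\cD_p[s]$ by order, giving $s$ order one. The graded
ring is $\cO_p[\xi_1,\dots,\xi_4,s]$. The symbols $\sigma_i$ of
$\delta_i-\chi(\delta_i)s$ are linear in $(\xi,s)$. Let $\mathfrak P$ be a
minimal prime over $(\sigma_1,\dots,\sigma_4)$, so that
${\rm ht}\,\mathfrak P\leq4$. Let $\mathfrak p=\mathfrak P\cap\cO_p$, and let
$r$ be the generic rank of the $\delta_i$ on the zero set of $\mathfrak p$.

If $f\notin\mathfrak p$, then
${\rm ht}\,\mathfrak P={\rm ht}\,\mathfrak p+4$, so $\mathfrak p=0$. If
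$f\in\mathfrak p$, then (4.1) gives
${\rm ht}\,\mathfrak P={\rm ht}\,\mathfrak p+r+1$. Now $r=3$ when
${\rm ht}\,\mathfrak p=1$, and $r\geq1$ when ${\rm ht}\,\mathfrak p\leq3$,
because $Z=\emptyset$. The only possibility is ${\rm ht}\,\mathfrak p=2$ and
$r=1$. So $\mathfrak p$ defines a 2-dimensional component of $D_1$.

In both cases ${\rm ht}\,\mathfrak P=4$. Hence the $\sigma_i$ form a regular
sequence. The graded complex of $\Sp(s)_p$ is their Koszul complex.
Therefore $\Sp(s)_p$ is a resolution, and
${\rm gr}\,N_p=\cO_p[\xi,s]/(\sigma_1,\dots,\sigma_4)$ has no embedded
primes. If $0\neq u\in T_p$, then ${\rm Ann}_{\cO_p}u$ kills the symbol of
$u$, so it is contained in one of the primes $\mathfrak p$ above. It
contains a power of $f$, so $\mathfrak p\neq0$.\hfill$\Box$

\medskip
In particular, $T$ is supported on the 2-dimensional components of $D_1$.
In the next two lemmas, $Y$ is such a component, and $q\in Y\setminus D_0$
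is a smooth point of $Y$ which lies on no other component of $D_1$. Let
$I\subset\hO_q$ be the ideal of $Y$.

\hd{Lemma 4.2}There are formal coordinates $(x,y,u_1,u_2)$ at $q$ and
positive rational numbers $\alpha,\beta$ such that $I=(x,y)$ and
$$\theta(f)=f,\qquad\text{where }\theta=\alpha x\partial_x+\beta y\partial_y.$$

\hd{Proof}Near $q$ the map $\cL|_Y\rightarrow TX|_Y$ has constant rank one.
So its kernel is a subbundle, and by (4.1) $\chi$ is non-zero on its fibre
at $q$. Hence there is $E\in\cL_q$ which vanishes on $Y$ and satisfies
$E(f)=f$. At least two eigenvalues of its linear part are zero. By (c), in
suitable coordinates $\theta=E_s=\alpha x\partial_x+\beta y\partial_y$, with
$\theta(f)=f$ and $\alpha x,\beta y\in I$. We may assume $\alpha\neq0$.

Since $Y\subset D_1$, the $2\times2$ minors of any two formal logarithmic
fields lie in $I$. This excludes a factorization $f=x^iy^jg$ with
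$g\notin I$, for then $g\partial_{u_1}$ and $g\partial_{u_2}$ would be
logarithmic.

Suppose $\beta=0$. Then $f=xg(y,u_1,u_2)$ with $g$ reduced and $g\in I$. So
$I=(x,g_1)$ for an irreducible factor $g_1$ of $g$, and some partial
derivative $\partial_ag$ is not in $I$. As $b$ runs over the other two
variables of $g$, the fields
$(\partial_ag)\partial_b-(\partial_bg)\partial_a$ are logarithmic and have
the minor $(\partial_ag)^2\notin I$. This is impossible. Hence $\beta\neq0$
and $I=(x,y)$.

If $\alpha/\beta$ is not a positive rational number, then the monomials
$x^iy^j$ with $i\alpha+j\beta=1$ are totally ordered by divisibility. Taking
out the smallest one which occurs in $f$ gives an excluded factorization.
So $\alpha/\beta\in\Q_{>0}$, and $i\alpha+j\beta=1$ forces
$\alpha,\beta\in\Q_{>0}$.\hfill$\Box$

\hd{Lemma 4.3}$T_q$ is killed by a polynomial in $s$ which has no root in
${\bf Z}_{\geq0}$.

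\hd{Proof}We use the coordinates of Lemma 4.2, and write
$\widehat M=\hO_q\otimes_{\cO_q}M$, which contains $M$. Suppose that $x$ and
$y$ act locally nilpotently on $\widehat M$, where $M$ is a $\cD_q$-module.
The identity
$\partial_x^mx^m=(x\partial_x+1)\cdots(x\partial_x+m)$ and its analogue for
$y$ show that
$$\theta\text{ acts locally finitely on }\widehat M\text{ with negative eigenvalues.}\eqno(4.4)$$
This applies to $T_q$ and its quotients, since $T$ is supported on $Y$ near
$q$.

We first show that some non-zero polynomial kills $T_q$. The ring
$A=\C[[u_1,u_2]][x,y]$ is graded by $\theta$, and $f$ is a homogeneous
element of it. Define $N_A$ in the same way as $N$, using differential
operators and logarithmic fields with coefficients in $A$. This is a graded
module, so its $f$-power torsion $T_A$ is graded. As $\hO_q$ is flat over
$A$, we have $\widehat N_q=\hO_q\otimes_AN_A$ and
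$\widehat T_q=\hO_q\otimes_AT_A$.

Let $\kappa=P\cdot1\in T_A$ be homogeneous, with $[\theta,P]=mP$. Since
$s\cdot1=\theta\cdot1$, we get
$$s\kappa=P\theta\cdot1=(\theta-m)\kappa.$$
By (4.4), the image of $\kappa$ in $\widehat T_q$ is killed by a non-zero
polynomial in $s$. These images generate $\widehat T_q$ over $\hO_q$, and
$T_q$ is finitely generated over $\cD_q[s]$. So $s$ has a minimal polynomial
$b(s)$ on $T_q$.

Suppose that $b$ has a root in ${\bf Z}_{\geq0}$, and let $k$ be the largest
one. Then $M=T_q/(s-k)T_q$ is non-zero. Since $\cD_q[s]f^s$ has no
$\C[s]$-torsion, the sequence
$$0\rightarrow M\rightarrow N_q/(s-k)\rightarrow\cD_q[s]f^s/(s-k)\rightarrow0$$
is exact. As $b(k+1)\neq0$, the element $s-k$ is bijective on $T'_q$.
Together with (4.3), this shows that the composite
$N'_q/(s-k)\rightarrow N_q/(s-k)\rightarrow\cD_q[s]f^s/(s-k)$ is an
isomorphism. So the sequence splits, and $M$ is a quotient of $N_q/(s-k)$.
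The image of $1$ is a non-zero element of $\widehat M$ on which $\theta$ acts
by $k\geq0$. This contradicts (4.4).\hfill$\Box$

\hd{Proposition 4.1}If $Z=\emptyset$, then $D$ satisfies LCT.

\hd{Proof}Fix $p\in D$ and generators $t_1,\dots,t_r$ of $T_p$. Choose a
neighbourhood on which they are defined, and in which the 2-dimensional
components of $(D_1,p)$ have irreducible representatives $Y_i$. Choose a
general point $q_i\in Y_i$. Let $b(s)$ be the product of the polynomials
which Lemma 4.3 gives at the $q_i$.

The support of $b(s)t_j$ is an analytic set which contains no $q_i$. So it
contains no $Y_i$, even as a germ at $p$. By Lemma 4.1, $b(s)t_j=0$ in
$T_p$. Thus $b(s)$ kills $T_p$, and $s-k$ is bijective on $T_p$ and on
$T'_p$ for every integer $k\geq0$.

By Lemma 4.1 again, $\Sp(k)_p$ is then a resolution of
$\cD_p[s]f^s/(s-k)$, and $\Sp(k+1)_p$ is a resolution of
$\cD_p[s]f^{s+1}/(s-k)$. By (4.3), the morphism
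$\Sp(k+1)_p\rightarrow\Sp(k)_p$ is a quasi-isomorphism. Both are bounded
complexes of free modules, so it is a homotopy equivalence. By (2.1), all
the inclusions
$$\Omega^\bullet(\log D)(kD)_p\subset\Omega^\bullet(\log D)((k+1)D)_p,\qquad k\geq0,$$
are quasi-isomorphisms. The union of these complexes is
$\Omega^\bullet(*D)_p$.\hfill$\Box$

\subsection{The points of $Z$}

We now drop the assumption on $Z$. Let $C$ be the cone of
$\Sp(-1)\rightarrow\cO(*D)$. Its cohomology is coherent by (d), and is
supported on $Z$ by Proposition 4.1 and (e). The following standard lemma
reduces its vanishing to a formal question.

\hd{Lemma 4.4}If $\RHom_{\cD_p}(C_p,\hO_p)=0$ for all $p$, then $C$ is
acyclic.

\hd{Proof}Since $\hO_p={\rm Hom}_\C(\C\otimes_{\cO_p}\cD_p,\C)$, the
hypothesis says that $\C\otimes^L_{\cO_p}C_p=0$ for all $p$. Suppose that $C$
is not acyclic. After shrinking $X$, we may assume that each non-zero
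cohomology module $P$ has the same support $W$, a submanifold of codimension
$r$. By Kashiwara's equivalence ([K2]), $\cO_W\otimes^L_\cO P$ is a coherent
$\cD_W$-module $P_W$ with support $W$, placed in degree $-r$.

Choose good filtrations on the $P_W$. Their graded pieces are countably many
coherent $\cO_W$-modules. By Baire's theorem, there is $p\in W$ at which all
of them are free. Then each $P_{W,p}$ is a non-zero free
$\cO_{W,p}$-module. So each $\C\otimes^L_{\cO_p}P_p$ is non-zero and
concentrated in degree $-r$. Hence $\C\otimes^L_{\cO_p}C_p\neq0$, a
contradiction.\hfill$\Box$

\hd{Lemma 4.5}At any $p\in Z$ there are formal coordinates and integer
weights $w_1,\dots,w_4$ such that $f$ is homogeneous, $w_1,w_2,w_3\geq0$,
and every monomial of $f$ contains a variable of positive weight.

\hd{Proof}Choose $E\in\cL_p$ with $E(f)=f$. It vanishes on $Z$, so its
linear part is not invertible. Write
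$E_s=\sum\lamb_ix_i\partial_{x_i}$ as in (c); then some $\lambda_i$ is zero.
Apply to the $\lambda_i$ a $\Q$-linear map $\C\rightarrow\Q$ which fixes 1,
and clear denominators. We get integer weights, one of them zero, for which
$f$ is homogeneous of degree $d>0$.

If at most one weight is negative, we are done. Otherwise two weights are
negative. Change all signs. If no weight were now negative, $d$ could not be
negative, so we may assume
$$w_1,w_2>0,\qquad w_3=0,\qquad w_4<0,\qquad d<0.$$
Suppose that $f(0,0,x_3,x_4)\neq0$. It then equals $x_4^j\varphi(x_3)$ with
$j=d/w_4\geq1$. Every monomial of degree $d$ is divisible by $x_4^j$, so
$j=1$ because $f$ is reduced. Thus $\partial f/\partial x_4$ does not vanish
on the $x_3$-axis. On the other hand, $\sum w_ix_i\partial_{x_i}$ is a formal
logarithmic field, so it vanishes on the completion of $Z$. That completion
is therefore the $x_3$-axis. This contradicts
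$Z\subset{\rm Sing}\,D$.\hfill$\Box$

\hd{Proposition 4.2}The complex $\cK(\hO_p)$ is exact for every $p\in Z$.

\hd{Proof}Use the coordinates of Lemma 4.5, and put
$$\theta=\sum_iw_ix_i\partial_{x_i},\qquad\theta_+=\sum_{w_i>0}w_ix_i\partial_{x_i}.$$
A subscript 0 will denote the part of weight zero for $\theta$. By (2.2),
$\cK(\hO_p)$ is stable under $\iota_\theta$ and under taking homogeneous
components. The Lie derivative $d\iota_\theta+\iota_\theta d$ is bijective on
the summand complementary to $\cK(\hO_p)_0$. So it suffices to show that
$\cK(\hO_p)_0$ is exact.

We make one observation. Let $df\wedge\omega=f\eta$ for formal forms
$\omega,\eta$, where poles along $x_4=0$ are allowed if $w_4<0$. Let
$\omega_*,\eta_*$ be their parts of $\theta_+$-weight zero. Let $f_*$ be the
non-zero part of $f$ of lowest $\theta_+$-weight $e$. By Lemma 4.5, $e>0$.
Comparing terms of $\theta_+$-weight $e$ gives
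$df_*\wedge\omega_*=f_*\eta_*$. Contraction with $\theta_+$ kills $\omega_*$
and $\eta_*$, so $ef_*\omega_*=0$. Hence
$$\omega_*=0.\eqno(4.5)$$

Case (I): $w_4\geq0$. Then $\theta=\theta_+$, and (4.5) says that
$\cK(\hO_p)_0=0$.

Case (II): $w_4<0$. Write $z=x_4$ and $M=\C((z))[[x_1,x_2,x_3]]$. This is a
completion of $\hO_p[1/z]$, so it is flat over $\cO_p$. It is also a
$\cD_p$-module.

The coefficients of $\theta$ lie in the ideal generated by the ideal of $Z$.
So the latter generates the unit ideal in $\hO_p[1/z]$. Hence
$\hO_p[1/z]\otimes_{\cO_p}P=0$ for every cohomology module $P$ of $C_p$, and
flatness gives $\RHom_{\cO_p}(P,M)=0$. By Lemma 2.1,
$\RHom_{\cD_p}(C_p,M)=0$. Since $f\in(x_1,x_2,x_3)$, the same lemma gives
$\RHom_{\cD_p}(\cO_p[1/f],M)=0$. Therefore $\cK(M)$ is exact, and so is its
direct summand $\cK(M)_0$.

It remains to prove that the inclusion $\cK(\hO_p)_0\subset\cK(M)_0$ is an
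equality. Let $\omega\in\cK(M)_0$, and write $df\wedge\omega=f\eta$ with
$\eta$ of weight zero. Expand $\omega$ and $\eta$ in terms of
$dx_1,dx_2,dx_3$ and $dz/z$. In a term of weight zero, the exponent of $z$
is the $\theta_+$-weight divided by $|w_4|$. So these exponents are
non-negative, and for $\omega$ they are positive by (4.5). Thus $\omega$ and
$(dz/z)\wedge\omega$ have coefficients in $\hO_p$, and $\eta$ has
coefficients in $\hO_p[1/z]$.

Write $f=z^\epsilon f_1$ with $f_1$ prime to $z$. Then
$$f_1\Big(\eta-\epsilon\,\frac{dz}z\wedge\omega\Big)=df_1\wedge\omega$$
has no pole along $z=0$. Hence $\eta$ has no pole either, and
$\omega\in\cK(\hO_p)_0$.\hfill$\Box$

\hd{Proof of Theorem 1.1(1)}For $p\notin Z$, the complex $C_p$ is acyclic.
For $p\in Z$, Lemma 2.1 shows that $\RHom_{\cD_p}(C_p,\hO_p)$ is a shift of
$\cK(\hO_p)$, which is exact by Proposition 4.2. By Lemma 4.4, $C$ is
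acyclic. By (e), $D$ satisfies LCT.\hfill$\Box$

\hd{Remark}The argument of this subsection stops working when there are
two positive weights, two negative weights and a zero weight along $Z$. This
first becomes possible in dimension 5, and the weights $(4,1,-3,-2,0)$ of the
polynomial (1.2) are of this kind.

\end{document}
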